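\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage{paralist}

\providecommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title[Partial regularity for non-uniformly elliptic equations]{Optimal partial regularity for solutions of linear non-uniformly elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the De Giorgi--Nash continuity theorem survives in dimension $d\geq3$ if the upper ellipticity bound is only in $L^p$ and the inverse of the lower one only in $L^q$. Suppose that $\frac1p+\frac1q<\frac2{d-1}$ and set $m=\frac p{p-1}(2-(d-1)(\frac1p+\frac1q))$. We prove that weak solutions are continuous outside a set of Hausdorff dimension $d-m$, and that the set where their H\"older exponent is at most $\alpha$ has dimension at most $d-(1-\alpha)m$. For all finite $p,q$ in this range we construct a single solution that attains all of these bounds in every open set. Outside the range, solutions can be discontinuous everywhere. As an application, we obtain optimal moment bounds for the maximal slope of the corrector in stochastic homogenization.
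\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the pointwise behaviour of weak solutions of
\begin{equation}\label{eq}
 -\nabla\cdot a\nabla u=0
\end{equation}
in a domain $\Omega\subset\R^d$, $d\geq3$. The coefficient field $a:\Omega\to\R^{d\times d}$ is measurable and almost everywhere positive definite, but not necessarily symmetric. Its lower and upper ellipticity bounds are
\begin{equation}\label{def:lmu}
 \lambda(x):=\inf_{\xi\neq0}\frac{\xi\cdot a(x)\xi}{|\xi|^2},\qquad \mu(x):=\sup_{\xi\neq0}\frac{|a(x)\xi|^2}{\xi\cdot a(x)\xi}.
\end{equation}
For bounded $\lambda^{-1}$ and $\mu$, the theory of De Giorgi \cite{DG57}, Nash \cite{Nash58} and Moser \cite{Moser61} has three main conclusions: local boundedness, the Harnack inequality and H\"older continuity.

\smallskip

If we only assume $\lambda^{-1}\in L^q(\Omega)$ and $\mu\in L^p(\Omega)$, the first two conclusions are by now well understood. Trudinger \cite{T71} obtained them for $\frac1p+\frac1q<\frac2d$, and Bella and Sch\"affner \cite{BS21} for $\frac1p+\frac1q<\frac2{d-1}$. The latter range cannot be enlarged \cite{FSS98,BS23,AAKT}. The constants in these results depend on
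\begin{equation}\label{def:Lambda}
 \Lambda(B):=\left(\fint_B\mu^p\right)^\frac1p\left(\fint_B\lambda^{-q}\right)^\frac1q,
\end{equation}
which may blow up as the ball $B$ shrinks, and the third conclusion is in fact false \cite{Zhong08,Guerra}. Here we find its exact replacement.

We write $\osc$ for the essential oscillation and set
\begin{equation*}
 \mathcal L_Ru(x):=\sup_{0<r\leq R}\frac1r\osc_{B_r(x)}u,\qquad
 \alpha_u(x):=\liminf_{r\to0}\frac{\log\osc_{B_r(x)}u}{\log r},\qquad
 \Sigma(u):=\Big\{x\;\Big|\;\lim_{r\to0}\osc_{B_r(x)}u>0\Big\}.
\end{equation*}
These are the pointwise Lipschitz constant, the pointwise H\"older exponent and the discontinuity set of $u$. All three turn out to be governed by the exponent
\begin{equation}\label{def:m}
 m:=\frac p{p-1}\left(2-(d-1)\Big(\frac1p+\frac1q\Big)\right).
\end{equation}

\begin{theorem}\label{T:1}
Let $d\geq3$ and let $p,q\in(1,\infty]$, with $q<\infty$ if $d=3$, satisfy
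\begin{equation}\label{eq:pq}
 0<\kappa:=\frac1p+\frac1q<\frac2{d-1}.
\end{equation}
Assume that $\frac1\lambda\in L^q(\Omega)$ and $\mu\in L^p(\Omega)$. Then every weak solution $u$ of \eqref{eq} in $\Omega$ has the following properties.
\begin{enumerate}[(i)]
\item (Pointwise Lipschitz estimate) There is $c=c(d,p,q)<\infty$ such that for every ball $B_{4R}\subset\Omega$
\begin{equation}\label{est:main}
 \left(\fint_{B_R}(\mathcal L_Ru)^m\right)^\frac1m\leq c\,\Lambda(B_{4R})^{\vartheta}\left(\fint_{B_{4R}}|\nabla u|^s\right)^\frac1s<\infty,
\end{equation}
where $s:=\frac{2q}{q+1}$ and $\vartheta:=\frac1\kappa(\frac1m-\frac1s)$. In particular, a representative of $u$ is classically differentiable almost everywhere.
\item (Partial H\"older continuity) We have $\mathcal H^{d-m}(\Sigma(u))=0$ and
\begin{equation}\label{est:dim}
 \dimH\{\alpha_u\leq\alpha\}\leq d-(1-\alpha)m\qquad\mbox{for every $\alpha\in[0,1)$.}
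\end{equation}
\end{enumerate}
\end{theorem}

Our second result shows that all of these dimensions are attained, simultaneously and everywhere.

\begin{theorem}\label{T:2}
Let $d\geq3$ and let $p,q\in(1,\infty)$ satisfy \eqref{eq:pq}. There are a symmetric coefficient field with $\frac1\lambda\in L^q(B_1)$, $\mu\in L^p(B_1)$ and a bounded weak solution $u$ of \eqref{eq} in $B_1$ such that, for every non-empty open set $O\subset B_1$ and every $\alpha\in[0,1)$,
\begin{equation}\label{eq:spectrum}
 \dimH(\Sigma(u)\cap O)=d-m,\qquad \dimH(\{\alpha_u\leq\alpha\}\cap O)=d-(1-\alpha)m.
\end{equation}
Moreover, $\mathcal L_Ru\notin L^{m'}(B_R)$ for every $m'>m$ and every ball $B_{4R}\subset B_1$.
\end{theorem}

A discontinuity set of dimension $d-m$ already occurs for scalar coefficients, and also when one of $p,q$ is infinite, see Proposition~\ref{P:tree}. As $\kappa$ increases to $\frac2{d-1}$ with $p$ fixed, the dimension $d-m$ increases to $d$. On the critical line and beyond it, no partial regularity is left.

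\begin{proposition}\label{P:critical}
Let $d\geq3$ and let $p,q\in(1,\infty]$ satisfy $\frac1p+\frac1q\geq\frac2{d-1}$. Among the symmetric coefficient fields with $\frac1\lambda\in L^q(B_1)$ and $\mu\in L^p(B_1)$, there is one that admits a weak solution which is essentially unbounded in every ball, and one that admits a bounded weak solution with $\Sigma(u)=B_1$.
\end{proposition}

\begin{remark}
Zhong \cite{Zhong08} constructed discontinuous solutions for scalar coefficients with finite moments of all orders. Guerra \cite{Guerra} recently disproved a conjecture of De Giorgi by means of a solution that is discontinuous at one point, although $\lambda=1$ and $\mu$ is exponentially integrable. In the positive direction, continuity almost everywhere is proved in \cite{CMN13} under conditions of Muckenhoupt type. Differentiability almost everywhere for uniformly elliptic equations goes back to Bojarski \cite{Boj85} and Reshetnyak \cite{Res87}.

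The qualitative content of Theorem~\ref{T:1}, namely differentiability almost everywhere and some dimension bound below $d$, can be deduced by applying the estimates of \cite{BS21} on small balls. The correct exponent does not come out in this way. For instance, the $L^2$--$L^\infty$ estimate of Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT}, whose dependence on $\Lambda$ is optimal, leads to $\frac1s+\frac12\frac{(d-1)\kappa}{2-(d-1)\kappa}$ in place of the strictly smaller number
\begin{equation*}
 \frac1m=\frac1s+\Big(\frac1s-\frac1{d-1}\Big)\frac{(d-1)\kappa}{2-(d-1)\kappa}.
\end{equation*}
As far as we know, the maximal dimension of $\Sigma(u)$ had not been determined for any $p,q$ satisfying \eqref{eq:pq}, even in Trudinger's range. Concerning Proposition~\ref{P:critical}, the failure of local boundedness for solutions on the critical line is due to \cite{AAKT}. There, for finite $p,q$, the coefficient is scalar and the solution is unbounded near a segment. Our addition is a short explicit example in which the failure occurs everywhere.
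\end{remark}

\begin{remark}
Weak solutions belong to $W^{1,s}_{\rm loc}(\Omega)$, so their non-Lebesgue points form a set of dimension at most $d-s$. In the setting of Theorem~\ref{T:1} we have $m<s$. Hence the discontinuity set can be strictly larger in dimension than the set of non-Lebesgue points of any such Sobolev function. This distinguishes Theorem~\ref{T:2} from the fractal examples for double phase functionals in \cite{FMM04,BDS}, which concern non-Lebesgue points. For example, $d-m$ exceeds $d-1$ exactly when $\frac{d-2}p+\frac{d-1}q>1$.
\end{remark}

\begin{remark}
In the excluded case $d=3$, $q=\infty$, we have $m=2$. Applying Theorem~\ref{T:1} with large finite $q$ still gives $\dimH\Sigma(u)\leq d-m$ and \eqref{est:dim}. We do not claim the endpoint statements in this case.
\end{remark}

Estimate \eqref{est:main} is scale invariant and thus also carries information on large scales. We use it to show that the maximal slope of the corrector in a stationary ergodic medium has a finite $m$-th moment, and in general no higher one, see Proposition~\ref{P:corrector}.

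\bigskip

Section~\ref{sec:lemma} contains an estimate on spheres, which is the source of the exponent $m$. In Section~\ref{sec:lip} we recall the definition of weak solutions and prove Theorem~\ref{T:1}. In Section~\ref{sec:tree} we construct a solution that is discontinuous on a Cantor set of dimension $d-m$. It is the building block for Theorem~\ref{T:2}, which is proved in Section~\ref{sec:sharp} together with Proposition~\ref{P:critical}. Section~\ref{sec:prob} treats the corrector.

\section{An auxiliary lemma}\label{sec:lemma}

From now on we abbreviate
\begin{equation}\label{def:st}
 n:=d-1,\quad s=\frac{2q}{q+1},\quad t:=\frac{2p}{p-1},\qquad\mbox{so that}\qquad \frac1s-\frac1t=\frac\kappa2,\quad m=t+n-\frac{nt}s.
\end{equation}
For $\sigma\in(1,n)$ we write $\sigma^*:=\frac{n\sigma}{n-\sigma}$. In this section and the next, $d,p,q$ are as in Theorem~\ref{T:1}. Then $1<s<n$ and $s<t<s^*$. We can therefore fix $\gamma=\gamma(d,p,q)\in(\frac1p,1)$ so close to $1$ that
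\begin{equation*}
 s_1:=\gamma s,\quad s_2:=\frac s\gamma,\quad t_1:=\frac{2\gamma p}{\gamma p-1}\qquad\mbox{satisfy}\qquad 1<s_1<s_2<n,\quad \beta:=\frac{s_1^*}{t_1}>1.
\end{equation*}
We measure the size of both the coefficients and the gradient by means of
\begin{equation}\label{def:Phi}
 \Phi(z):=\min\{z^\gamma,z^{1/\gamma}\},\qquad\mbox{for which}\qquad\int_0^\infty\Phi\Big(\frac zT\Big)\,dT=\frac{1+\gamma}{1-\gamma}\,z\quad\mbox{for all $z\geq0$.}
\end{equation}
The convergence of this integral is what gives an estimate in $L^m$, and not only in weak $L^m$. In the rest of the paper, the constant implicit in $\lesssim$ depends only on $d,p,q$, unless stated otherwise.

\begin{lemma}\label{L:sphere}
There is $c_0=c_0(d,p,q)\in[1,\infty)$ with the following property. Let $S=\partial B_r$ with $r\in[1,2]$, let $\e\in(0,1]$, and let $\nu:=\e^{-n}\mathcal H^n$ on $S$. Suppose that $w\in W^{1,1}(S)$ and a measurable $H:S\to(0,\infty)$ satisfy
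\begin{equation}\label{ass:sphere}
 \int_Sw\,d\nu\leq0,\qquad|\e\nabla w|^s\leq H,\qquad\int_S\Phi(H)\,d\nu\leq2.
\end{equation}
Then
\begin{equation}\label{est:sphere1}
 \nu(\{w>c_0\})\leq\frac12\nu(S),\qquad\int_SH^\frac1p(w-c_0)_+^2\,d\nu\leq c_0,
\end{equation}
and for all $l>k\geq c_0$
\begin{equation}\label{est:sphere2}
 \int_SH^\frac1p(w-l)_+^2\,d\nu\leq c_0(l-k)^{2-2\beta}\left(\int_SH^{-\frac1q}|\e\nabla(w-k)_+|^2\,d\nu\right)^\beta.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:sphere}]
All norms in this proof are taken with respect to $\nu$.

\step 1 We claim that $A:=\{w>1\}$ satisfies
\begin{equation}\label{est:A}
 \int_A\big(1+H^\gamma+w^{s_1^*}\big)\,d\nu\lesssim1.
\end{equation}
Set $f_1:=|\nabla w|\mathbf 1_{\{H>1\}}$ and $f_2:=|\nabla w|\mathbf 1_{\{H\leq1\}}$. By \eqref{ass:sphere},
\begin{equation}\label{est:split}
 (\e f_i)^{s_i}\leq\Phi(H)\qquad\mbox{for $i=1,2$.}
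\end{equation}
The mean of $w$ is non-positive. Hence the Riesz potential estimate on the sphere gives $w\leq g_1+g_2$ almost everywhere, where $g_i(x):=c(d)\int_Sf_i(y)|x-y|^{1-n}\,d\mathcal H^n(y)$. The Hardy--Littlewood--Sobolev inequality and the identity $\frac n{s_i^*}=\frac n{s_i}-1$ yield
\begin{equation*}
 \|g_i\|_{L^{s_i^*}}\lesssim\|\e f_i\|_{L^{s_i}}\lesssim1.
\end{equation*}
Since $A\subset\{g_1>\frac12\}\cup\{g_2>\frac12\}$, it follows that $\nu(A)\lesssim1$. H\"older's inequality on $A$ and $s_1^*<s_2^*$ then give $\|w\|_{L^{s_1^*}(A)}\lesssim1$. Finally, $H^\gamma\leq1+\Phi(H)$, which completes the proof of \eqref{est:A}.

\step 2 Conclusion. If $v$ vanishes outside $A$, then H\"older's inequality and \eqref{est:A} imply
\begin{equation}\label{est:holder1}
 \int_SH^\frac1pv^2\,d\nu\leq\left(\int_AH^\gamma\,d\nu\right)^\frac1{\gamma p}\|v\|_{L^{t_1}}^2\lesssim\|v\|^2_{L^{t_1}}.
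\end{equation}
Together with \eqref{est:A}, $t_1<s_1^*$ and $\nu(S)\geq\mathcal H^n(\partial B_1)$, this proves \eqref{est:sphere1} for $c_0$ large.

Now let $v:=(w-k)_+$ with $k\geq c_0$. This function vanishes on half of $S$, so the Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{est:holder2}
 \|v\|_{L^{s_1^*}}^2\lesssim\|\e\nabla v\|_{L^{s_1}}^2\leq\left(\int_AH^{\frac{s_1}{q(2-s_1)}}\,d\nu\right)^{\frac2{s_1}-1}\int_SH^{-\frac1q}|\e\nabla v|^2\,d\nu.
\end{equation}
The power of $H$ in the first factor equals $\frac\gamma{q+1-\gamma q}\leq\gamma$, and it is zero if $q=\infty$. Thus this factor is $\lesssim1$ by \eqref{est:A}. Estimate \eqref{est:sphere2} follows from \eqref{est:holder1}, applied to $(w-l)_+$, the pointwise bound $(w-l)_+^{t_1}\leq(l-k)^{t_1-s_1^*}v^{s_1^*}$, and \eqref{est:holder2}.
\end{proof}

\section{Pointwise Lipschitz estimate -- proof of Theorem~\ref{T:1}}\label{sec:lip}

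We work with the solution concept of \cite{T71,BS21}.

\begin{definition}\label{def:solution}
Suppose that $\frac1\lambda,\mu\in L^1_{\rm loc}(\Omega)$. We denote by $H^1(\Omega,a)$ and $H_0^1(\Omega,a)$ the completions, in the norm $(\int_\Omega a\nabla v\cdot\nabla v+\mu v^2)^\frac12$, of the functions in $C^1(\Omega)$ with finite norm and of $C_0^1(\Omega)$, respectively. A function $u\in H^1(\Omega,a)$ is a weak solution of \eqref{eq} if
\begin{equation*}
 \int_\Omega a\nabla u\cdot\nabla\phi=0
\end{equation*}
for all $\phi\in H_0^1(\Omega,a)$ for which the integral converges absolutely.
\end{definition}

If $a$ is symmetric, the integral always converges and it suffices to consider $\phi\in C_0^1(\Omega)$. On a ball in which $\frac1\lambda$ and $\mu$ are integrable, $H^1$ contains the Lipschitz functions and is stable under truncation and under multiplication by Lipschitz functions, see \cite{T71,T73}.

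Let $\eta$ be Lipschitz with compact support, let $k\in\R$ and set $v:=(u-k)_+$. Testing with $\eta^2v$ and using $|a\xi|^2\leq\mu\,\xi\cdot a\xi$, we obtain the Caccioppoli inequality
\begin{equation}\label{est:cacc}
 \int\eta^2\lambda|\nabla v|^2\leq4\int\mu v^2|\nabla\eta|^2.
\end{equation}
This inequality, for $u$ and $-u$, is the only consequence of the equation that is used in this section. The main step is the following oscillation bound.

\begin{proposition}\label{P:osc}
In the setting of Theorem~\ref{T:1}, there is $c_1=c_1(d,p,q)<\infty$ with the following property. Suppose that $B_2\Subset\Omega$ and that a measurable $h:B_2\to(0,\infty)$ satisfies
\begin{equation}\label{ass:h}
 \mu\leq h^\frac1p,\qquad\lambda^{-1}\leq h^\frac1q,\qquad|\nabla u|^s\leq h.
\end{equation}
Then for every $M\geq1$
\begin{equation}\label{est:osc}
 \int_{B_2}\Phi(M^{-t}h)\leq M^{m-t}\qquad\Longrightarrow\qquad\osc_{B_1}u\leq c_1M.
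\end{equation}
\end{proposition}

The proof is a De Giorgi iteration with radial cut-off functions adapted to the solution. Such cut-offs are the key idea of \cite{BS21}, and they are combined with De Giorgi's method in \cite{HS}. We run the entire iteration on one fixed family of spheres and never apply the Sobolev inequality on a ball. As a result, no power of $M$ is lost.

\begin{proof}[Proof of Proposition~\ref{P:osc}]
\step 1 Normalization. Set $H:=M^{-t}h$ and $\e:=M^{1-\frac ts}\leq1$. By \eqref{def:st}, we have $\e^n=M^{m-t}$ and $\e^2=M^{-t\kappa}$. Consequently,
\begin{equation*}
 \int_{B_2}\Phi(H)\leq\e^n,\qquad|\e M^{-1}\nabla u|^s\leq H.
\end{equation*}
Splitting $M^{-1}|\nabla u|$ as in \eqref{est:split} and using $s_1,s_2<n$, we find
\begin{equation*}
 M^{-1}\int_{B_2}|\nabla u|\lesssim\e^{\frac n{s_1}-1}+\e^{\frac n{s_2}-1}\leq2.
\end{equation*}
Let $u^*$ and $u_*$ be the supremum and the infimum of $\fint_{\partial B_r}u$ over $r\in(1,2)$. The last estimate shows that $u^*-u_*\lesssim M$. It therefore suffices to prove that
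\begin{equation*}
 w:=M^{-1}(u-u^*)\lesssim1\qquad\mbox{in $B_1$,}
\end{equation*}
because the same argument applies to $-u$. By \eqref{est:cacc}, \eqref{ass:h} and $\e^2=M^{-t\kappa}$, every truncation $v=(w-k)_+$ satisfies
\begin{equation}\label{est:cacc2}
 \int\eta^2H^{-\frac1q}|\e\nabla v|^2\leq4\int H^\frac1pv^2|\nabla\eta|^2
\end{equation}
for all Lipschitz functions $\eta$ that vanish outside $B_2$.

\step 2 Iteration. Let $\mathcal G$ be the set of radii $r\in(1,2)$ for which the restrictions of $w$ and $H$ to $\partial B_r$ satisfy the assumptions of Lemma~\ref{L:sphere}. By Chebyshev's inequality, $|\mathcal G|\geq\frac12$. Choose radii $2\geq r_0>r_1>\dots>1$ such that $|\mathcal G\cap(1,r_j)|=\frac14+2^{-j-2}$. For a number $N\geq c_0$ to be fixed below and for $j\geq1$, set
\begin{equation*}
 v_j:=\big(w-(2-2^{1-j})N\big)_+,\qquad e_j(r):=\int_{\partial B_r}H^{-\frac1q}|\e\nabla v_j|^2\,d\nu,\qquad Y_j:=\int_0^{r_j}e_j(r)\,dr,
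\end{equation*}
where $\nu=\e^{-n}\mathcal H^n$. Given $j\geq0$ and a set $I\subset(r_{j+1},r_j)$ of positive measure, we use \eqref{est:cacc2} with $\eta(x):=|I\cap(|x|,\infty)|/|I|$. This gives
\begin{equation}\label{est:Y}
 Y_{j+1}\leq\frac4{|I|}\operatorname*{ess\,sup}_{r\in I}\int_{\partial B_r}H^\frac1pv_{j+1}^2\,d\nu.
\end{equation}
For $j=0$ we take $I:=\mathcal G\cap(r_1,r_0)$, and \eqref{est:sphere1} yields $Y_1\leq32c_0$, independently of $N$. For $j\geq1$ we take
\begin{equation*}
 I:=\{r\in\mathcal G\cap(r_{j+1},r_j)\;|\;e_j(r)\leq2^{j+4}Y_j\},\qquad\mbox{so that}\quad|I|\geq2^{-j-4}.
\end{equation*}
Then \eqref{est:sphere2} and \eqref{est:Y} imply
\begin{equation*}
 Y_{j+1}\lesssim2^j(2^{-j}N)^{2-2\beta}(2^jY_j)^\beta\leq N^{2-2\beta}8^{\beta j}Y_j^\beta.
\end{equation*}
Set $b:=8^{\beta/(\beta-1)}$. If $N=N(d,p,q)$ is large enough, induction gives $Y_j\leq32c_0b^{1-j}$ for all $j\geq1$. Hence $(w-2N)_+$ is constant in $B_{r_\infty}$, where $r_\infty:=\lim r_j$. By \eqref{est:sphere1}, it vanishes on half of every sphere with radius in $\mathcal G\cap(1,r_\infty)$, and this set of radii has measure $\frac14$. Thus $w\leq2N$ in $B_1$.
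\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
\step 1 Proof of (i). The right-hand side of \eqref{est:main} is finite by H\"older's inequality, and we may assume that it is positive. Since $\lambda\leq\mu$, we have $\bar h:=\Lambda(B_{4R})^{1/\kappa}\geq1$. Estimate \eqref{est:main} is invariant under multiplication of $a$ and of $u$ by positive constants. We may thus suppose that
\begin{equation*}
 \left(\fint_{B_{4R}}\mu^p\right)^\frac1p=\bar h^\frac1p,\qquad\left(\fint_{B_{4R}}\lambda^{-q}\right)^\frac1q=\bar h^\frac1q,\qquad\fint_{B_{4R}}|\nabla u|^s=\bar h.
\end{equation*}
Set $h:=1+\mu^p+\lambda^{-q}+|\nabla u|^s$, omitting a term whose exponent is infinite. Then \eqref{ass:h} holds in $B_{4R}$, and $\fint_{B_{4R}}h\leq4\bar h$.

For $x\in B_R$ and $r\leq R$, we apply Proposition~\ref{P:osc} to $r^{-1}u(x+r\,\cdot)$ and $h(x+r\,\cdot)$. It shows that if $\mathcal L_Ru(x)>c_1M$ with $M\geq1$, then the Hardy--Littlewood maximal function of $\mathbf 1_{B_{4R}}\Phi(M^{-t}h)$ exceeds $M^{m-t}/|B_2|$ at $x$. The weak type $(1,1)$ inequality yields
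\begin{equation*}
 |\{x\in B_R\;|\;\mathcal L_Ru(x)>c_1M\}|\lesssim M^{t-m}\int_{B_{4R}}\Phi(M^{-t}h).
\end{equation*}
We multiply by $M^{m-1}$, integrate over $M\geq1$ and use \eqref{def:Phi} with $T=M^t$:
\begin{equation*}
 \fint_{B_R}(\mathcal L_Ru)^m\lesssim1+\fint_{B_{4R}}\int_0^\infty\Phi\Big(\frac hT\Big)\,dT\,dx\lesssim\bar h.
\end{equation*}
Since $\bar h^{1/m}=\Lambda(B_{4R})^\vartheta\bar h^{1/s}$, this is \eqref{est:main}.

The representative $u(x):=\lim_{r\to0}\operatorname{ess\,sup}_{B_r(x)}u$ satisfies $|u(y)-u(x)|\leq\mathcal L_Ru(x)|y-x|$ for $|y-x|<R$. By Stepanov's theorem, it is differentiable almost everywhere.

\step 2 Proof of (ii). Let $x\in B_R$ and let $r$ be small. For every $y\in B_r(x)$ we have $\osc_{B_r(x)}u\leq2r\mathcal L_Ru(y)$. Hence, for $\alpha'\in[0,1)$,
\begin{equation}\label{est:density}
 \Big(r^{-\alpha'}\osc_{B_r(x)}u\Big)^m\lesssim r^{-(d-(1-\alpha')m)}\int_{B_r(x)}(\mathcal L_Ru)^m.
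\end{equation}
If $f$ is integrable and $0\leq\sigma<d$, then $r^{-\sigma}\int_{B_r(x)}|f|\to0$ as $r\to0$ for $\mathcal H^\sigma$-almost every $x$, see \cite[Section~2.4.3]{EG}. Therefore $\osc_{B_r(x)}u=o(r^{\alpha'})$ outside a set of zero $\mathcal H^{d-(1-\alpha')m}$-measure. Taking $\alpha'=0$ gives the claim on $\Sigma(u)$, and letting $\alpha'\downarrow\alpha$ gives \eqref{est:dim}.
\end{proof}

\section{A solution that is discontinuous on a Cantor set}\label{sec:tree}

The goal of this section is the following example with scalar coefficients.

\begin{proposition}\label{P:tree}
Let $d\geq3$ and let $p,q\in(1,\infty]$ satisfy \eqref{eq:pq}. There are a weight $\omega:B_1\to(0,\infty)$ with $\omega\in L^p(B_1)$ and $\omega^{-1}\in L^q(B_1)$, a compact set $K\subset B_1$, and a weak solution $u\in x_1+H_0^1(B_1,\omega\Id)$ of $-\nabla\cdot\omega\nabla u=0$ with $|u|\leq1$, such that:
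\begin{enumerate}[(i)]
\item $\Sigma(u)=K$, and $\osc_{B_r(x)}u\geq1$ for all $x\in K$ and all small $r>0$;
\item $\dimH K=d-m$, and $K$ carries a probability measure $\pi$ with $\sup_{x,r}r^{-\sigma}\pi(B_r(x))<\infty$ for every $\sigma\in(0,d-m)$;
\item $\omega$ is constant near $\partial B_1$, and there is an open set of full measure on which $\omega$ is locally constant and $\nabla u\neq0$.
\end{enumerate}
\end{proposition}

The basic element is a thin conducting wire in an insulating coating. Straight wires of this kind produce the unbounded solutions in \cite{AAKT}, and Cantor sets are used in a different way in \cite{FMM04,BDS}. We build two disjoint, infinitely branching trees of wires, which start at the boundary values $+1$ and $-1$ and both accumulate at every point of $K$.

The exponent arises as follows. Consider a wire of length $\ell$ and radius $\rho$, with conductivity $h^{1/p}$ in the core and $h^{-1/q}$ in the coating. Its conductance is $h^{1/p}\rho^n/\ell$, its leakage is $h^{-1/q}\ell\rho^{n-2}$, and it contributes $h\ell\rho^n$ to $\int\omega^p+\omega^{-q}$. For $h=\ell^{-t}$ and $\rho=\ell^{t/s}$, all three quantities equal $\ell^{d-m}$. Hence we can afford about $\ell^{m-d}$ such wires.

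\begin{proof}[Proof of Proposition~\ref{P:tree}]
In this proof, $\dist$ refers to the maximum norm, $Q(y,r):=y+(-r,r)^d$, and $[z]:=\min\{z_+,1\}$. We note that $0<m\leq s\leq2$ and $s<t$. We work in a ball $B=B_{R_0}$ and rescale at the end. The construction depends on a large integer $k_0$, and the constants in $\lesssim$ are independent of it.

\step 1 The scales. Set
\begin{equation*}
 \ell_k:=(2^kk^2)^{-\frac d{d-m}},\qquad h_k:=\ell_k^{-t},\qquad\rho_k:=k^2\ell_k^{t/s},\qquad b_k:=2^{-dk}k^{-2}.
\end{equation*}
By \eqref{def:st},
\begin{equation}\label{eq:balance}
 h_k\ell_k\rho_k^n=b_k,\qquad h_k^{1/p}\ell_k^{-1}\rho_k^n=b_k,\qquad h_k^{-1/q}\ell_k\rho_k^{n-2}=k^{-4}b_k.
\end{equation}
In each of the four sequences, consecutive terms are comparable. The ratio $\ell_{k+1}/\ell_k$ increases to $\tau:=2^{-d/(d-m)}<\frac12$. The sequence $\rho_k$ is eventually decreasing, and $\e_k:=\rho_k/\ell_k$ tends to zero exponentially fast. We fix $\bar\tau\in(\tau,\frac12)$ and put $\ell_k':=\bar\tau\ell_{k-1}$ and $R_0:=4d\ell'_{k_0}$. Let $I_k$ be the middle third of the interval $(\ell_k,\ell_k')$. Then $|I_k|\gtrsim\ell_k$.

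Let $V:=\{-\frac12,\frac12\}^d$, $X_{k_0}:=\{0\}$ and $X_{k+1}:=X_k+\ell_kV$. We say that $y\in X_k$ has level $k$, and we call the points of $y+\ell_kV$ its children. Define
\begin{equation*}
 K:=\bigcap_{k\geq k_0}\bigcup_{y\in X_k}\overline{Q(y,\ell_k)}.
\end{equation*}
There are $2^{d(k-k_0)}$ points of level $k$, and the cubes $Q(y,\ell_k')$ around them have mutual distances $\gtrsim\ell_k$. Let $\pi$ be the probability measure on $K$ that gives equal mass to the cubes of each level. Since $\ell_k^{d-m}=2^{-dk}k^{-2d}$, assertion (ii) follows.

\step 2 The trees. The set $U:=[-1,1]^d\setminus\bigcup_{z\in V}Q(z,\bar\tau)$ has connected interior. Because $d\geq3$, the interior stays connected when finitely many segments are removed. We can therefore choose, one after the other, two \emph{disjoint} connected sets $G^+,G^-\subset U$, each a finite union of closed segments parallel to the axes, such that
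\begin{equation*}
 \pm e_1\in G^\pm\qquad\mbox{and}\qquad z\pm\bar\tau e_1\in G^\pm\quad\mbox{for all $z\in V$.}
\end{equation*}
For $y\in X_k$ we set
\begin{equation*}
 \Gamma_y^\pm:=(y+\ell_kG^\pm)\cup[\,y\pm\ell_ke_1,\,y\pm\ell_k'e_1\,]
\end{equation*}
and call the last segment the neck of $\Gamma_y^\pm$. For $k=k_0$ we prolong the neck up to $\pm R_0e_1\in\partial B$. Each set $\Gamma_y^\pm$ is connected, and it contains the outer endpoint of the neck of $\Gamma_{y'}^\pm$ for every child $y'$ of $y$. The core and the coated wire are
\begin{equation*}
 E_y^\pm:=\{x\in B\;|\;\dist(x,\Gamma_y^\pm)<\rho_k\},\qquad D_y^\pm:=\{x\in B\;|\;\dist(x,\Gamma_y^\pm)<2\rho_k\},
\end{equation*}
and $|D_y^\pm|\lesssim\ell_k\rho_k^n$. We denote the unions over all $y$ by $E^\pm$ and $D^\pm$.

Let $y\in X_k$, and let $y'$ have level at least $k$. Suppose first that $y'$ is neither $y$ nor a child of $y$. Then $\Gamma_{y'}^\pm$ lies in the closure of $Q(y'',\ell_{k+1})$ for a child $y''$ of $y$, or in the closure of $Q(y'',\ell_k')$ for some $y''\in X_k\setminus\{y\}$. In both cases it has distance $\gtrsim\ell_k$ from $\Gamma_y^+\cup\Gamma_y^-$. If $y'$ is $y$ or a child of $y$, then $\dist(\Gamma_y^\pm,\Gamma_{y'}^\mp)\gtrsim\ell_k$, because $G^+$ and $G^-$ are disjoint compact subsets of $U$. Since $\e_k\to0$, the following holds for $k_0$ large:
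\begin{enumerate}[(a)]
\item $D^+\cap D^-=\emptyset$, and two of the sets $D_y^\pm$ can only meet if their levels differ by at most one.
\item For $y\in X_k$, the cube $Q(y,\sup I_k)$ meets $D_{y'}^\pm$ only if $y'$ is $y$ or a descendant of $y$. If $y'$ is a descendant, then $D_{y'}^\pm\subset Q(y,\ell_k)$.
\item In the shell $\{x\;|\;\dist(x,y)\in I_k\}$, the sets $E^\pm$ and $D^\pm$ are just the straight square tubes around the neck of $\Gamma_y^\pm$.
\end{enumerate}

\step 3 The weight and the solution. For $x\in D^\pm$ let $h(x):=h_k$, where $k$ is the lowest level of a point $y$ with $x\in D_y^\pm$. By (a), $h$ is comparable to $h_k$ on $D_y^\pm$ for every $y\in X_k$. We set
\begin{equation*}
 \omega:=h^{1/p}\ \mbox{ in $E^\pm$},\qquad\omega:=h^{-1/q}\ \mbox{ in $D^\pm\setminus E^\pm$},\qquad\omega:=1\ \mbox{ elsewhere}.
\end{equation*}
We then redefine $\omega:=h_{k_0}^{1/p}$ in the thin boundary layer $\{R_0-\e_{k_0}^2\rho_{k_0}<|x|<R_0\}$. By \eqref{eq:balance},
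\begin{equation*}
 \int_{D^\pm}h\lesssim\sum_k2^{dk}b_k<\infty.
\end{equation*}
Since $h\geq1$, it follows that $\omega\in L^p(B)$ and $\omega^{-1}\in L^q(B)$.

Let $u$ minimize $\int_B\omega|\nabla u|^2$ in $x_1/R_0+H_0^1(B,\omega\Id)$. A minimizer with $|u|\leq1$ exists. Indeed, a minimizing sequence may be truncated at $\pm1$, and its gradients form a Cauchy sequence in $L^2(\omega)$ by the parallelogram law. The sequence therefore converges in $W^{1,1}(B)$ and, being bounded, also in $L^2(\omega)$.

The function $u$ is a weak solution. If $\eta$ and $g$ are Lipschitz and $\eta^2(u-g)\in H_0^1(B,\omega\Id)$, then testing the equation gives
\begin{equation}\label{est:cacc3}
 \int_B\omega\eta^2|\nabla u|^2\lesssim\int_B\omega(u-g)^2|\nabla\eta|^2+\int_B\omega\eta^2|\nabla g|^2.
\end{equation}

\step 4 We claim that, for $k_0$ large,
\begin{equation}\label{est:energy}
 \mathcal E_y:=\int_{E_y^+}\omega|\nabla u|^2\lesssim k^{-3}b_k\qquad\mbox{for all $k\geq k_0$ and $y\in X_k$.}
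\end{equation}
Consider
\begin{equation*}
 \chi(x):=\sup_{k\geq k_0}\,\sup_{y\in X_k}\big[\,2-\rho_k^{-1}\dist(x,\Gamma_y^+)\,\big].
\end{equation*}
This function equals $1$ in $E^+$, vanishes outside $D^+$, and is locally Lipschitz away from $K$. By (a), $|\nabla\chi|\lesssim\rho_k^{-1}$ in $D_y^+$ for $y\in X_k$. In view of \eqref{eq:balance}, the wires that belong to $y\in X_k$ and to all its descendants contribute to $\int\omega|\nabla\chi|^2$, outside the boundary layer, at most a constant times
\begin{equation}\label{est:leak}
 \sum_{j\geq k}2^{d(j-k)}j^{-4}b_j=2^{-dk}\sum_{j\geq k}j^{-6}\lesssim k^{-3}b_k.
\end{equation}

We shall use \eqref{est:cacc3} with $\eta=\chi\psi$, where $\psi$ is Lipschitz and either has compact support in $B$, or $g=x_1/R_0$ on $\partial B$. To justify this, let
\begin{equation*}
 \zeta_j:=\big[(\dist(\cdot,X_j)-\inf I_j)/|I_j|\big].
\end{equation*}
Then $\chi\psi\zeta_j$ is Lipschitz, and $\zeta_j\to1$ outside the null set $K$. By (c) and \eqref{eq:balance},
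\begin{equation*}
 \int\omega\chi^2|\nabla\zeta_j|^2\lesssim2^{dj}b_j\to0.
\end{equation*}
Hence \eqref{est:cacc3} for $\chi\psi$ follows from \eqref{est:cacc3} for $\chi\psi\zeta_j$ and Fatou's lemma.

We begin with the level $k_0$. Take $\psi=1$ and $g(x):=\min\{1,2+(x_1-2|x|)/R_0\}$. This function equals $x_1/R_0$ on $\partial B$ and satisfies $|g|\leq1$ and $|\nabla g|\lesssim\ell_{k_0}^{-1}$. In $D^+$, it differs from $1$ only at distance $\lesssim\rho_{k_0}$ from $R_0e_1$. Thus the last term in \eqref{est:cacc3} is $\lesssim\e_{k_0}b_{k_0}$. The boundary layer meets $D^+$ in a set of volume $\lesssim\e_{k_0}^2\rho_{k_0}^d$, so its contribution to $\int\omega|\nabla\chi|^2$ is also $\lesssim\e_{k_0}b_{k_0}$. Since $\e_k\lesssim k^{-3}$, we deduce from \eqref{est:leak} that \eqref{est:energy} holds for $k=k_0$.

Next, let $y\in X_k$. By (c), for every interval $(r,r+\rho_k)\subset I_k$ the set
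\begin{equation*}
 Z:=\{x\in E^+\;|\;r<\dist(x,y)<r+\rho_k\}\subset E_y^+
\end{equation*}
is a box with sides comparable to $\rho_k$, on which $\omega$ is constant. There are $\gtrsim\e_k^{-1}$ disjoint boxes of this form, so one of them satisfies $\int_Z\omega|\nabla u|^2\lesssim\e_k\mathcal E_y$. For this box, we apply \eqref{est:cacc3} with
\begin{equation*}
 \psi:=\big[(r+\rho_k-\dist(\cdot,y))/\rho_k\big],\qquad g:=\fint_Zu.
\end{equation*}
In $E^+$, the gradient of $\eta=\chi\psi$ vanishes outside $Z$, and Poincar\'e's inequality gives
\begin{equation*}
 \int_Z\omega(u-g)^2\rho_k^{-2}\lesssim\e_k\mathcal E_y.
\end{equation*}
In $D^+\setminus E^+$ we use $|u-g|\leq2$. By (b), (c), \eqref{eq:balance} and \eqref{est:leak}, this region contributes $\lesssim k^{-3}b_k$. Finally, $\eta=1$ on $E_{y'}^+$ for every child $y'$ of $y$. We conclude that
\begin{equation*}
 \mathcal E_{y'}\lesssim\e_k\mathcal E_y+k^{-3}b_k.
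\end{equation*}
Thus $A_k:=k^3b_k^{-1}\max_{y\in X_k}\mathcal E_y$ satisfies $A_{k_0}\leq c$ and $A_{k+1}\leq c(\e_kA_k+1)$, with $c=c(d,p,q)$. If $k_0$ is so large that $c\e_k\leq\frac12$ for $k\geq k_0$, then $A_k\leq2c$ for all $k$. This proves \eqref{est:energy}.

\step 5 Proof of (i). For $y\in X_k$, the Cauchy--Schwarz inequality, \eqref{eq:balance} and \eqref{est:energy} give
\begin{equation}\label{est:drop}
 \rho_k^{-n}\int_{E_y^+}|\nabla u|\lesssim\rho_k^{-n}\big(\ell_k\rho_k^nh_k^{-1/p}\mathcal E_y\big)^\frac12=\Big(\frac{\mathcal E_y}{b_k}\Big)^\frac12\lesssim k^{-\frac32}.
\end{equation}
When a cube $Q(x,\rho_k)\subset B$ slides along the boundedly many segments of $\Gamma_y^+$, the average of $u$ over it changes by at most a constant times the left-hand side of \eqref{est:drop}. By Poincar\'e's inequality, the same is true when $Q(x,\rho_k)$ is replaced by $Q(x,\rho_{k+1})$.

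We start from the cube $Q((R_0-2\rho_{k_0})e_1,\rho_{k_0})$. Integration in the direction $e_1$ up to $\partial B$, where $u=x_1/R_0$, shows that the average of $u$ over this cube differs from $1$ by $\lesssim k_0^{-3/2}$. Following the tree and summing \eqref{est:drop} over the levels, we obtain
\begin{equation*}
 \Big|\fint_{Q(x,\rho_k)}u-1\Big|\lesssim k_0^{-\frac12}\qquad\mbox{for all $k>k_0$, $y\in X_k$ and $x\in\Gamma_y^+$.}
\end{equation*}
Step~4 and the present argument apply equally to the other tree, with $-1$ in place of $1$. We fix $k_0$ so large that both errors are at most $\frac12$. Every neighbourhood of a point of $K$ contains cubes of both kinds, so the oscillation of $u$ in it is at least $1$. In $B\setminus K$, the weight $\omega$ is locally bounded from above and below, and $u$ is continuous there by \cite{DG57,Nash58}.

\step 6 Proof of (iii). Locally in $B\setminus K$, the weight $\omega$ jumps only across finitely many hyperplanes and one sphere. Away from these interfaces, $u$ is harmonic. By analyticity, it suffices to show that $u$ is not constant on any ball.

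Remove from the connected open set $B\setminus K$ the edges and the intersections of the interfaces. They form a relatively closed set of dimension at most $d-2$, so the remaining open set $B'$ is connected. Suppose that $u$ is constant on one side of an interface near a point of $B'$. Then the flux through the interface vanishes, so $u$ is harmonic across it and hence constant near that point. It follows that the set of points near which $u$ is constant is both open and closed in $B'$. In view of the boundary values, it is empty.

Replacing $u$ and $\omega$ by $u(R_0\,\cdot)$ and $\omega(R_0\,\cdot)$ completes the proof.
\end{proof}

\section{Optimality -- proofs of Theorem~\ref{T:2} and Proposition~\ref{P:critical}}\label{sec:sharp}

To prove Theorem~\ref{T:2}, we coat the example of Proposition~\ref{P:tree} so that it does not disturb a uniform field, in the spirit of the neutral inclusions of \cite{HaSh62}. Small copies of it can then be inserted into a given solution, on a sequence of scales, without any error. The dimension count is a simple version of the mass transference arguments in \cite{BV06,KR21}. We also use the familiar device of recovering a symmetric coefficient field from a gradient and a flux, see e.g.\ \cite{Guerra}.

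\begin{proof}[Proof of Theorem~\ref{T:2}]
Call a pair $(a,u)$ \emph{admissible} in a ball if the following holds there: $a$ is symmetric with $\mu\in L^p$ and $\frac1\lambda\in L^q$; $u$ is a bounded weak solution; and there is an open set of full measure, the \emph{regular set}, on which $a$ and $u$ are smooth, $a$ is positive definite and $\nabla u\neq0$.

\step 1 A neutral inclusion. Let $\omega,u,K,\pi$ be as in Proposition~\ref{P:tree}. Set $U:=u$ in $B_1$ and $U:=x_1$ outside $B_1$. We claim that there is a coefficient field $A$, with $A=\Id$ outside $B_{3/2}$, such that $(A,U)$ is admissible in $B_2$.

Near $\partial B_1$, the function $u$ is harmonic and smooth up to the boundary. The flux $f:=\omega\partial_ru$ on $\partial B_1$ has mean zero, and Hopf's lemma gives $f(e_1)>0>f(-e_1)$. Let $\psi$ solve $\Delta_S\psi=f$ on the unit sphere. Choose a smooth non-decreasing function $\zeta:[1,\infty)\to[0,1]$ with $\zeta(1)=0$, $\zeta'(1)>0$ and $\zeta=1$ on $[\frac32,\infty)$. For $x=r\theta$ with $r\geq1$ and $|\theta|=1$, define
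\begin{equation*}
 J_0:=\zeta e_1+\frac{r\zeta'}n(e_1-\theta_1\theta),\qquad J_1:=r^{1-d}(1-\zeta)f\,\theta+r^{2-d}\zeta'\,\nabla_S\psi.
\end{equation*}
Both fields are divergence free; for $J_0$ this follows from $e_1-\theta_1\theta=\nabla_S\theta_1$ and $\Delta_S\theta_1=-n\theta_1$. Their normal components on $\partial B_1$ are $0$ and $f$, respectively. The function
\begin{equation*}
 J_0\cdot e_1=\zeta+\frac{r\zeta'}n(1-\theta_1^2)
\end{equation*}
is non-negative and vanishes only at $\pm e_1$, where $J_1\cdot e_1>0$. For small $\delta>0$, the field $J:=J_0+\delta J_1$ therefore satisfies $\inf J\cdot e_1>0$. Moreover, $J=e_1$ outside $B_{3/2}$. We set
\begin{equation*}
 A:=\delta\omega\Id\quad\mbox{in $B_1$},\qquad A:=\frac{J\otimes J}{J\cdot e_1}+\Id-e_1\otimes e_1\quad\mbox{outside $B_1$.}
\end{equation*}
Outside $B_1$, this field is smooth and uniformly elliptic, and $A\nabla U=J$. The normal components of $A\nabla U$ match on $\partial B_1$, which proves the claim.

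\step 2 Insertion. Let now $(a,u)$ be any admissible pair in $B_1$, and write $J:=a\nabla u$. Near every point of the regular set there is a smooth diffeomorphism $\Psi$ with $\det D\Psi>0$ and
\begin{equation}\label{eq:chart}
 \Psi_1=u,\qquad J=(\det D\Psi)\,D\Psi^{-1}e_1.
\end{equation}
Indeed, $J\neq0$, so locally $J$ has independent first integrals $\Psi_2,\dots,\Psi_d$. Then $J\cdot\xi=\varrho\det(\xi,\nabla\Psi_2,\dots,\nabla\Psi_d)$ for all $\xi\in\R^d$, with a smooth factor $\varrho\neq0$. Since $\nabla\cdot J=0$, this factor is itself a first integral, and hence a function of $\Psi_2,\dots,\Psi_d$. Replacing $\Psi_2$ by a primitive of $\varrho$ with respect to $\Psi_2$, we achieve $\varrho=1$. With $\Psi_1:=u$ we get $\det D\Psi=J\cdot\nabla u>0$ and $D\Psi\,J=(\det D\Psi)e_1$, which is \eqref{eq:chart}.

Fix $j\in\mathbb N$ and an open set $F$, compactly contained in the regular set, with $|B_1\setminus F|<\frac1j$. Cover $\overline F$ by finitely many bi-Lipschitz charts as above. For small $L>0$ set
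\begin{equation*}
 R:=L^{1+\frac1j},\qquad\mathcal Z:=\{z\in L\mathbb Z^d\;|\;Q(z,\tfrac L2)\subset F\}.
\end{equation*}
For each $z\in\mathcal Z$, choose one of the charts whose domain contains $Q(z,\frac L2)$, and put $\Theta_z:=(\Psi-\Psi(z))/R$. For small $L$, the sets $W_z:=\Theta_z^{-1}(B_2)$ are compactly contained in the disjoint cubes $Q(z,\frac L2)$. In $W_z$ we replace $(a,u)$ by
\begin{equation*}
 \tilde a:=(\det D\Psi)\,D\Psi^{-1}(A\circ\Theta_z)D\Psi^{-T},\qquad\tilde u:=u(z)+R\,U\circ\Theta_z.
\end{equation*}
Outside $W:=\bigcup_zW_z$ we change nothing.

By a change of variables, $\tilde u$ is a weak solution for $\tilde a$ in $W_z$. Near $\partial W_z$, \eqref{eq:chart} shows that $\tilde u=u$ and $\tilde a\nabla\tilde u=a\nabla u$, and there $\tilde u$ is smooth and $\tilde a$ is bounded. Using a partition of unity, we see that $(\tilde a,\tilde u)$ is admissible in $B_1$. There is a constant $C$, independent of $L$, such that all charts are $C$-Lipschitz and
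\begin{equation}\label{est:insert}
 \|\tilde u-u\|_{L^\infty}\leq CR,\qquad\int_W\big(1+\tilde\mu^p+\tilde\lambda^{-q}+\tilde a\nabla\tilde u\cdot\nabla\tilde u\big)\leq C\Big(\frac RL\Big)^d=CL^\frac dj.
\end{equation}
The oscillation of $\tilde u$ is at least $R$ in every neighbourhood of a point of $\Theta_z^{-1}(K)$.

\step 3 Iteration. We start from $(a_0,u_0):=(\Id,x_1)$ and obtain $(a_j,u_j)$ by applying Step~2, with the parameter $j$, to $(a_{j-1},u_{j-1})$. The associated objects are denoted by $L_j,R_j,\mathcal Z_j,W^j,C_j$, and we set $K_j:=\bigcup_{z\in\mathcal Z_j}\Theta_z^{-1}(K)$. The choices below ensure that $|u_j|\leq2$. Once $u_j$ is defined, we can therefore pick a Lipschitz function $v_j$ with $|v_j|\leq3$ and
\begin{equation}\label{est:vj}
 \int_{B_1}|u_j-v_j|+a_j\nabla(u_j-v_j)\cdot\nabla(u_j-v_j)\leq2^{-j}.
\end{equation}
By \eqref{est:insert}, we can choose $L_j<\frac1j$ so small that $C_j\leq L_j^{-1/j}$, that the cubes $Q(z,\frac{L_j}2)$, $z\in\mathcal Z_j$, cover $B_1$ up to measure $\frac2j$, and that
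\begin{gather}
 \|u_j-u_{j-1}\|_{L^\infty}\leq2^{-j-2}\min\{1,R_1,\dots,R_{j-1}\},\label{est:choice1}\\
 \Big(1+\max_{i<j}\|\nabla v_i\|_{L^\infty}^2\Big)\int_{W^j}\big(1+\mu_j^p+\lambda_j^{-q}+a_j\nabla u_j\cdot\nabla u_j\big)\leq2^{-j}.\label{est:choice2}
\end{gather}
By \eqref{est:choice1}, $u_j$ converges uniformly to a function $u$, and $\|u-u_j\|_{L^\infty}\leq\frac14R_j$. Hence
\begin{equation}\label{est:jump}
 \osc_{B}u\geq\tfrac12R_j\qquad\mbox{for every open ball $B\subset B_1$ that meets $K_j$.}
\end{equation}

By \eqref{est:choice2}, almost every point lies in only finitely many of the sets $W^j$. At such a point, the sequence $(a_j,\nabla u_j)$ is eventually constant. Let $a$ be the pointwise limit of $a_j$. For every non-negative function $P$ and all $i\geq j$,
\begin{equation}\label{est:dominate}
 P(a_i,\nabla u_i)\leq P(a_j,\nabla u_j)+\sum_{l>j}\mathbf 1_{W^l}P(a_l,\nabla u_l).
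\end{equation}
Together with \eqref{est:choice2}, this shows that the limit satisfies $\mu\in L^p(B_1)$ and $\frac1\lambda\in L^q(B_1)$. Since $|\xi|+|a_l\xi|\leq\lambda_l^{-1}+\mu_l+\xi\cdot a_l\xi$, it also provides an integrable majorant for $\nabla u_j$ and $a_j\nabla u_j$. Thus these fields converge in $L^1(B_1)$ to $\nabla u$ and $a\nabla u$, and $\nabla\cdot a\nabla u=0$ in the sense of distributions. Finally, \eqref{est:vj}, \eqref{est:choice2} and \eqref{est:dominate} imply
\begin{equation*}
 \int_{B_1}a\nabla(u-v_j)\cdot\nabla(u-v_j)\leq2^{-j}+2\sum_{l>j}\int_{W^l}\big(a_l\nabla u_l\cdot\nabla u_l+\mu_l|\nabla v_j|^2\big)\leq3\cdot2^{-j}.
\end{equation*}
Moreover, $v_j\to u$ in $L^2(\mu)$, because $v_j$ is bounded and converges in measure. Hence $u\in H^1(B_1,a)$, and $u$ is a weak solution.

\step 4 The discontinuity set. The upper bounds in \eqref{eq:spectrum} follow from Theorem~\ref{T:1}. For large $j$, the open set $O$ contains one of the sets $\Theta_z^{-1}(K)$, $z\in\mathcal Z_j$. By \eqref{est:jump}, this gives $\dimH(\Sigma(u)\cap O)\geq d-m$, and with it the case $\alpha=0$.

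Suppose that $\mathcal L_Ru\in L^{m'}(B_R)$ for some ball and some $m'\in(m,d)$. Then the argument following \eqref{est:density}, with $m'$ in place of $m$, gives $\mathcal H^{d-m'}(\Sigma(u)\cap B_R)=0$. This is a contradiction.

\step 5 The H\"older exponents. Fix $\alpha\in(0,1)$ and numbers
\begin{equation*}
 0<\sigma_0<d-m,\qquad\sigma_0<\sigma<\sigma_1<\sigma_0+\alpha(d-\sigma_0).
\end{equation*}
Since $\sigma$ can be taken arbitrarily close to $d-(1-\alpha)m$, it suffices to show that $\{\alpha_u\leq\alpha\}\cap O$ has dimension at least $\sigma$. In this step, implicit constants may also depend on $\pi$ and $\sigma_0$.

Let $\pi_j$ be $L_j^d$ times the sum of the images of $\pi$ under the maps $\Theta_z^{-1}$, $z\in\mathcal Z_j$. This measure is supported in $K_j$ and gives mass $L_j^d$ to each of the cubes $Q(z,\frac{L_j}2)$. The maps $\Theta_z$ are Lipschitz with constant $L_j^{-1-2/j}$. Therefore
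\begin{equation*}
 \pi_j(B_r(x))\lesssim r^d\quad\mbox{for $r\geq L_j$},\qquad\pi_j(B_r(x))\lesssim L_j^{d-\sigma_0-2d/j}r^{\sigma_0}\quad\mbox{for $r\leq L_j$.}
\end{equation*}
Set $r_j:=L_j^{1/\alpha}$, and let $g_j$ be the convolution of $\pi_j$ with a standard mollifier supported in $B_{r_j/2}$. The measures $g_j\,dx$ converge weakly to the Lebesgue measure on $B_1$. They obey the same two bounds as $\pi_j$, and in addition
\begin{equation*}
 g_j\lesssim L_j^{d-\sigma_0-2d/j}r_j^{\sigma_0-d}.
\end{equation*}
For large $j$ we have $L_j^{d-\sigma_0-2d/j}\leq r_j^{\sigma_1-\sigma_0}$. Considering the ranges $r\leq r_j$, $r_j\leq r\leq L_j$ and $r\geq L_j$ separately, we conclude that
\begin{equation}\label{est:frostman}
 \int_{B_r(x)}g_j\lesssim r^{\sigma_1}\qquad\mbox{for all $x$, all $r\leq1$ and all large $j$.}
\end{equation}
If $x\in B_1$ lies in the support of $g_j$ for infinitely many $j$, then \eqref{est:jump} gives $\osc_{B_{r_j}(x)}u\geq\frac12r_j^{\alpha(1+1/j)}$ along a subsequence. Hence $\alpha_u(x)\leq\alpha$.

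It remains to construct a suitable measure on the set of such points. Write
\begin{equation*}
 \|f\|_*:=\sup_{x\in\R^d,\,0<r\leq1}r^{-\sigma}\int_{B_r(x)}f,
\end{equation*}
and let $f_0$ be a continuous probability density with compact support in $O$. Given $f_l$, we set $f_{l+1}:=f_lg_j/\int f_lg_j$, with a large index $j=j_l>l$ chosen as follows. By \eqref{est:frostman} and $\sigma_1>\sigma$, there is $\bar r>0$, depending on $f_l$ but not on $j$, such that $\int_{B_r(x)}f_{l+1}\leq r^\sigma$ for all $r\leq\bar r$ and all large $j$. As $j\to\infty$, the measure $f_{l+1}\,dx$ converges weakly to $f_l\,dx$. The limit has a bounded density with compact support, so the masses of balls converge uniformly. We can thus choose $j$ so that
\begin{equation*}
 \|f_{l+1}\|_*\leq\max\{1,\|f_l\|_*+2^{-l}\}.
\end{equation*}
Then $\|f_l\|_*$ is bounded, and the supports of the $f_l$ are compact and nested. A weak limit point of $f_l\,dx$ is a probability measure on $O\cap\bigcap_l\operatorname{supp}g_{j_l}$ that gives mass at most $Cr^\sigma$ to every ball of radius $r\leq1$. The mass distribution principle completes the proof.
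\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:critical}]
After increasing $p$ and $q$, we may assume that $\frac1p+\frac1q=\frac2n$. Write $x=(x',x_d)$, and let $f\in W^{1,n}_{\rm loc}(\R^n)$ be an arbitrary $\mathbb Z^n$-periodic function. With $w:=1+|\nabla f(x')|^2$, define $u$ and a symmetric matrix field $a$ by
\begin{equation}\label{def:shear}
 u(x):=x_d+f(x'),\qquad\xi\cdot a(x)\xi:=w^{-\frac n{2q}}\big(|\xi'-\xi_d\nabla f(x')|^2+w\,\xi_d^2\big).
\end{equation}
The expression in brackets lies between $\frac12|\xi|^2$ and $3w|\xi|^2$. Hence $\lambda^{-1}\leq2w^\frac n{2q}\in L^q_{\rm loc}$ and $\mu\leq3w^\frac n{2p}\in L^p_{\rm loc}$. The flux $a\nabla u=w^\frac n{2p}e_d$ does not depend on $x_d$ and is therefore divergence free.

Let $f_j$ be mollifications of $f$. Then $a\nabla(f-f_j)\cdot\nabla(f-f_j)\leq|\nabla(f-f_j)|^2\to0$ in $L^1_{\rm loc}$, because $n\geq2$. Also $\mu(f-f_j)^2\to0$ in $L^1_{\rm loc}$, because $p>1$ and $f$ is locally integrable to every power. Thus $u$ is a weak solution in every ball.

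Since $n\geq2$, the space $W^{1,n}(\R^n)$ contains non-negative, compactly supported functions that tend to infinity at the origin. A convergent series of periodized translates of such a function, centred at a dense set of points, gives a function $f$ that is essentially unbounded in every ball. This is the first example. The essential range of a Sobolev function on a ball is an interval, so $\sin f$ has oscillation $2$ in every ball. Using $\sin f$ in place of $f$ gives the second example.
\end{proof}

\section{The maximal slope of the corrector in random homogenization}\label{sec:prob}

Let $a$ be a stationary random coefficient field over an ergodic, measure preserving action of $\R^d$. Assume that
\begin{equation}\label{ass:moment}
 \bar\Lambda:=\mathbb E[\mu^p]^\frac1p\,\mathbb E[\lambda^{-q}]^\frac1q<\infty.
\end{equation}
By a corrector in the direction of a unit vector $e$ we mean a random function $\phi$ with the following properties: $\nabla\phi$ is stationary with mean zero, $\mathbb E[a(e+\nabla\phi)\cdot(e+\nabla\phi)]<\infty$, and almost surely $e\cdot x+\phi$ is a weak solution of \eqref{eq} in every ball. For the existence of correctors, see \cite[Section~5]{BS21} and the references given there.

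Under condition \eqref{eq:pq}, Bella and Sch\"affner \cite{BS21} proved that $r^{-1}\osc_{B_r}\phi\to0$ almost surely as $r\to\infty$. We obtain the corresponding maximal inequality, with the optimal exponent, for
\begin{equation*}
 X:=\sup_{r>0}\frac1r\osc_{B_r}\phi.
\end{equation*}

\begin{proposition}\label{P:corrector}
Let $d,p,q$ be as in Theorem~\ref{T:1} and assume \eqref{ass:moment}. There is $c=c(d,p,q)<\infty$ such that every corrector satisfies
\begin{equation}\label{est:corrector}
 \mathbb E[X^m]^\frac1m\leq c\,\bar\Lambda^\vartheta\,\mathbb E[|e+\nabla\phi|^s]^\frac1s<\infty.
\end{equation}
There is an environment satisfying \eqref{ass:moment} with a corrector for which $\mathbb E[X^{m'}]=\infty$ for all $m'>m$. If instead $p,q\in(1,\infty]$ satisfy $\frac1p+\frac1q\geq\frac2{d-1}$, there is an environment satisfying \eqref{ass:moment} with a corrector that is almost surely unbounded in every ball.
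\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:corrector}]
\step 1 The estimate. Set $u:=e\cdot x+\phi$. By Jensen's and H\"older's inequalities, $1\leq\mathbb E[|\nabla u|^s]<\infty$. For fixed $\rho>0$, the field $\mathcal L_\rho u$ is determined by $\nabla u$ and is therefore stationary. Moreover, $\mathcal L_\rho u\leq\mathcal L_Ru$ for $R\geq\rho$. We let $R\to\infty$ in \eqref{est:main} and apply the spatial ergodic theorem to each of the averages. This yields
\begin{equation*}
 \mathbb E[(\mathcal L_\rho u(0))^m]^\frac1m\lesssim\bar\Lambda^\vartheta\,\mathbb E[|\nabla u|^s]^\frac1s.
\end{equation*}
The right-hand side is at least $1$, and $X\leq1+\sup_\rho\mathcal L_\rho u(0)$. Hence \eqref{est:corrector} follows by monotone convergence.

\step 2 The examples. Let $(A,U)$ be the neutral inclusion from Step~1 of the proof of Theorem~\ref{T:2}; its construction does not require $p,q<\infty$. Both $A-\Id$ and $U-x_1$ are compactly supported in $(-2,2)^d$. We extend them $4\mathbb Z^d$-periodically and translate them by a uniformly distributed random vector. This gives an environment satisfying \eqref{ass:moment}, together with a corrector in the direction $e_1$. Up to a constant factor, $\mathbb E[X^{m'}]$ is bounded from below by $\int_{B_1}(\mathcal L_1(U-x_1))^{m'}$. Since $\Sigma(U-x_1)=K$ has dimension $d-m$, this integral is infinite for $m'>m$, as in Step~4 of the proof of Theorem~\ref{T:2}.

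For the last assertion, take a uniformly distributed translate of the periodic field \eqref{def:shear}, with $f$ essentially unbounded in every ball. The corresponding translate of $f$ is a corrector in the direction $e_d$.
\end{proof}

\end{document}
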